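\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathcal C}
\newcommand{\mA}{\mathcal A}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal $\Gamma$-compactness under moving anisotropies]{Optimal $\Gamma$-compactness under moving anisotropies}
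\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the variational limits of integral functionals driven by uniformly converging Lipschitz vector fields, with no further assumption on the fields, no convexity of the integrands, and any growth exponent $1\le p<\infty$. For $p=1$ we obtain an integral representation on the anisotropic $BV$ space. We then give a necessary and sufficient condition for the limit to retain the growth bounds of the sequence. It holds whenever the divergences of the fields do not concentrate on anisotropic perimeters, and it can fail for coefficients bounded in $W^{1,1}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the limits, in the sense of $\Gamma$-convergence in $L^p(\Om)$, of the functionals
\[
F_h(u,A)=\int_A f_h(x,X^hu)\dd x,\qquad d_1|\eta|^p\le f_h(x,\eta)\le a(x)+d_2|\eta|^p .
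\]
Here $\Om\subseteq\R^n$ is bounded and open, $A\subseteq\Om$ is open, and the families of Lipschitz vector fields $X^h=(X^h_1,\dots,X^h_m)$ converge uniformly to a Lipschitz family $X$. We ask what the limit is, and when it is a functional of the same type driven by $X$.

\medskip
For a fixed family $X$, the relevant spaces $W^{1,p}_X$ and $BV_X$ were studied in \cite{FSSC,GN}. The Euclidean representation and compactness theory \cite{BuDM,DM} was extended to $W^{1,p}_X$ in \cite{MPSC1,MPSC2,EV}, and to arbitrary Lipschitz fields in \cite{Ver}; see the survey \cite{Ver2}. The moving case is due to Maione, Paronetto and Verzellesi \cite{MPV}. Their main result, \cite[Theorem 6.6]{MPV}, is the strongest we know of. It states that, for $1<p<\infty$ and convex $f_h$, a subsequence of $F_h(\cdot,A)$ $\Gamma$-converges on every Lipschitz set $A$ to a functional which equals $\int_Af(x,Xu)\dd x$ on $W^{1,p}_X(A)$ and $\infty$ elsewhere, where $f$ has the same bounds as $f_h$. It requires one of two extra assumptions: either $X^h$ asymptotically dominates $X$ (the class $\mathcal S_1$), or the fields are uniformly Lipschitz (the class $\mathcal S_2$). Neither covers, for instance, the divergence-free perturbation
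\begin{equation}\label{heis}
X_1^h=\partial_1+\Big(x_2+\frac{\sin(h^2x_1)}h\Big)\partial_3,\qquad X^h_2=\partial_2-x_1\partial_3
\end{equation}
of the Heisenberg vector fields.

\medskip
Our first main result, Theorem \ref{main1}, assumes only uniform convergence. It holds for every $1\le p<\infty$ and for merely measurable integrands. It represents the inner regular limit at \emph{every} $u\in L^p(\Om)$ through countably many vector fields with integrable $X$-divergence. On $W^{1,p}_X$ this formula reduces to $\int_Af(x,Xu)\dd x$ with $f$ convex. For $p=1$ it gives an integral representation on $BV_X$, singular part included. To our knowledge the latter is new even when $X^h=X$; the Euclidean case is due to Bouchitt\'e and Dal Maso \cite{BDM}.

\medskip
Our second main result, Theorem \ref{main2}, shows that the full conclusion of \cite[Theorem 6.6]{MPV}, and its analogue for $p=1$, hold \emph{if and only if} $(X^h)_h$ belongs to a class $\mathcal D_p$, defined by an approximation property of $X$-divergences. This class contains $\mathcal S_1\cup\mathcal S_2$. It also contains every sequence whose divergences do not concentrate on $X$-perimeters (Proposition \ref{divprop}). In particular, a bound on $\dv X^h_j$ in $L^q$ for some $q>1$ is enough, and no other derivative of the coefficients has to be controlled.

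\medskip
The exponent $q=1$ is not admissible: in Example \ref{crack} the coefficients are bounded in $W^{1,1}$ and the limit develops a crack. It was shown in \cite[Example 3.9]{MPV} that uniform convergence alone may lower the coercivity constant. Theorem \ref{worst} computes the largest possible loss, and thereby characterizes the families $X$ for which no extra assumption is needed. We do not address the Rellich and $H$-convergence theorems of \cite{MPV}.

\medskip
We use the localization method of \cite{DM}, as \cite{MPV} does. Representing convex local functionals through dual fields and Anzellotti's pairing \cite{Anz} goes back to \cite{BDM}. The class $\mathcal D_p$ reflects the classical duality between strong and weak $\Gamma$-convergence \cite{Att}, and divergence bounds are a known tool for passing to the limit in derivations \cite{AST}. The case $p=1$ needs a new ingredient. Euclidean formulas for the density of the pairing rely on the fine structure of $BV$ functions (cf. \cite{CCDM}), which is unavailable for general $X$. We replace them by a martingale argument (Theorem \ref{pairing}).

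\medskip
Section \ref{S2} fixes the functional setting. Section \ref{S3} introduces the classes of moving anisotropies and studies the lower semicontinuity of the norms. Section \ref{S4} treats pairings, and Section \ref{S5} contains the two main theorems.

\section{Anisotropic function spaces}\label{S2}
\subsection*{Main notations}
The set $\Om\subseteq\R^n$ is bounded and open, with no boundary regularity, and $\mA$ is the family of its open subsets. We fix $1\le p<\infty$, with conjugate exponent $p'$, and $\|\cdot\|_q$ is the norm of $L^q(\Om)$. We write $\Leb$ for the Lebesgue measure, $T_R$ for the truncation at levels $\pm R$, and $J_\eps=\eps^{-n}J(\cdot/\eps)$, where $J\in C_c^\infty(\R^n)$ is non-negative with integral one. Functions are extended by zero before being mollified. Subsequences are not relabeled.

\subsection{Anisotropies}
An \emph{anisotropy} is a family $X=(X_1,\dots,X_m)$ of vector fields $X_j=\sum_ic_{j,i}\partial_i$ whose coefficient matrix $\C=[c_{j,i}]$ is Lipschitz on $\Om$. We extend $\C$ to a bounded Lipschitz map on $\R^n$, and denote by $P(x)$ the orthogonal projection of $\R^m$ onto $\im\C(x)$. In the sense of distributions,
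\[
\dv_X\sigma=\dv(\C^T\sigma),\qquad \langle Xu,\sigma\rangle=-\int_\Om u\dv_X\sigma\dd x,\qquad \dv\C=(\dv X_1,\dots,\dv X_m).
\]

\subsection{Sobolev and $BV$ spaces}
The space $W^{1,p}_X(A)$ consists of the $u\in L^p(A)$ with $Xu\in L^p(A;\R^m)$, and $BV_X(A)$ of the $u\in L^1(A)$ for which $Xu$ is a finite measure. For $u\in L^p(\Om)$ and $A\in\mA$ set
\[
\Psi(u,A)^{1/p}=\sup\Big\{\int_Au\dv_X\sigma\dd x:\ \sigma\in C_c^\infty(A;\R^m),\ \|\sigma\|_{p'}\le1\Big\},
\]
and $V_X(A)=\{u\in L^p(\Om):\Psi(u,A)<\infty\}$. If $p>1$, then $u\in V_X(A)$ means $u\in W^{1,p}_X(A)$, and $\Psi(u,A)=\int_A|Xu|^p\dd x$. If $p=1$, it means $u\in BV_X(A)$, and $\Psi(u,A)=|Xu|(A)$. In both cases $\Psi$ is lower semicontinuous in $u$ and inner regular in $A$.

We use the following facts. See \cite{FSSC,GN} for (i)--(iii), and \cite{Fri} and \cite[Lemma II.1]{DL} for (iv).
\begin{theorem}\label{known}
Let $A\in\mA$.
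\begin{enumerate}
\item[(i)] $C^\infty(A)\cap W^{1,p}_X(A)$ is dense in $W^{1,p}_X(A)$.
\item[(ii)] If $u\in V_X(A)$, there are $u_k\in C^\infty(A)$ with $u_k\to u$ in $L^p(A)$ and $\Psi(u_k,A)\to\Psi(u,A)$.
\item[(iii)] If $u\in L^1(A)$, then $|Xu|(A)=\int_\R|X\one_{\{u>t\}}|(A)\dd t$, both sides being possibly infinite.
\item[(iv)] If $c$ is Lipschitz and $w\in L^q(\R^n)$, $1\le q<\infty$, then $\partial_i(c\,(w*J_\eps))-\partial_i(cw)*J_\eps\to0$ in $L^q_{\rm loc}$ as $\eps\to0$. The same holds for the operator $c\,\partial_i$.
\end{enumerate}
\end{theorem}
By (i), functions in $W^{1,p}_X(A)$ satisfy $Xu\in\im\C$ a.e. They also obey the usual Leibniz rule, and the chain rule for Lipschitz functions that are $C^1$ outside a discrete set, with $Xu=0$ a.e. on each level set of $u$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $A$ has Lipschitz boundary, the functions in Theorem \ref{known}(ii) can be taken in $C^\infty(\R^n)$.
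\item[(ii)] If $u\in BV_X(\Om)$, then $|X(u-T_Ru)|(\Om)\to0$ as $R\to\infty$.
\item[(iii)] If $X\one_E$ is a Radon measure on $\Om$, then it is singular with respect to $\Leb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is classical; cf. \cite[Theorem 4.2]{MPV}. It suffices to approximate $u\in W^{1,p}_X(A)$ in norm. By a partition of unity, assume that $u$ vanishes outside a small ball, near which $A$ is a Lipschitz epigraph or the whole space. Choose $J$ supported in a cone, so that $x-\eps\supp J\subseteq A$ for $x\in A$ near that ball and $\eps$ small. Then $X(u\one_A)*J_\eps=(\one_AXu)*J_\eps$ on $A$, and Theorem \ref{known}(iv) applies.

(ii) For smooth $u$ we have $|XT_Ru|+|X(u-T_Ru)|=|Xu|$. Theorem \ref{known}(ii) and lower semicontinuity give $|XT_Ru|(\Om)+|X(u-T_Ru)|(\Om)\le|Xu|(\Om)$ in general. Moreover, $\liminf_R|XT_Ru|(\Om)\ge|Xu|(\Om)$.

(iii) Let $X\one_E=v\Leb+\rho$ be the Lebesgue decomposition. Set $w_\eps=\one_E*J_\eps$, $z_\eps=\min\{1,(3w_\eps-1)^+\}$ and $N_\eps=\{1/3\le w_\eps\le2/3\}$. Then $z_\eps\to\one_E$ in $L^1$ and $|N_\eps|\to0$. By Theorem \ref{known}(iv), up to an error vanishing in $L^1_{\rm loc}(\Om)$,
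\[
|Xz_\eps|\le3\,\one_{N_\eps}|v|*J_\eps+3\,|\rho|*J_\eps .
\]
The first term vanishes in $L^1_{\rm loc}(\Om)$. Hence $|X\one_E|\le3|\rho|$.
\end{proof}

\section{Moving anisotropies}\label{S3}
From now on $(X^h)_h$ is a sequence of anisotropies, with matrices $\C^h$ and functionals $\Psi^h$, such that
\begin{equation}\tag{A}\label{A}
\C^h\to\C\quad\text{uniformly on }\Om .
\end{equation}
Following \cite{MPV}, we write $(X^h)_h\in\mathcal S_1$ if $|\C(x)\xi|\le K_h|\C^h(x)\xi|$ for all $x,\xi$, with $K_h\to1$, and $(X^h)_h\in\mathcal S_2$ if $(\C^h)_h$ is uniformly Lipschitz. We add two classes.

\begin{definition}
We write $(X^h)_h\in\mathcal S_3$ if $(\dv\C^h)_h$ is bounded in $L^1_{\rm loc}(\Om)$ and every local weak$^\star$ limit point of the measures $|\dv\C^h|\Leb$ is singular with respect to $|X\one_E|$, for every set $E$ such that $X\one_E$ is a Radon measure on $\Om$.
\end{definition}

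\begin{definition}\label{Dp}
We write $(X^h)_h\in\mathcal D_p$ if, given $\sigma\in C_c^\infty(\Om;\R^m)$ and $\eps>0$, every subsequence has a further subsequence for which there are $\sigma_h\in L^{p'}(\Om;\R^m)$ and $y\in L^1(\Om)$ with
\[
\|\sigma_h\|_{p'}\le\|\sigma\|_{p'},\qquad \dv_{X^h}\sigma_h\to y\ \text{ weakly in }L^1(\Om),\qquad \|y-\dv_X\sigma\|_1\le\eps .
\]
\end{definition}

\begin{remark}\label{classes}
We have $\mathcal S_1\cup\mathcal S_2\subseteq\mathcal D_p$ for every $p$. In $\mathcal S_2$ take $\sigma_h=\sigma$. In $\mathcal S_1$ let $M_h=\C(\C^h)^\dagger$, where $\dagger$ denotes the pseudo-inverse. Then $M_h\C^h=\C$ and $M_h$ has operator norm at most $K_h$. Thus $\sigma_h=K_h^{-1}M_h^T\sigma$ satisfies $|\sigma_h|\le|\sigma|$ and $\dv_{X^h}\sigma_h=K_h^{-1}\dv_X\sigma$.
\end{remark}

\begin{remark}\label{S3rem}
By Lemma \ref{basic}(iii), $\mathcal S_3$ contains every sequence with locally equi-integrable divergences, in particular those bounded in $L^q_{\rm loc}$ for some $q>1$. Hence it contains $\mathcal S_2$, and also \eqref{heis}, which is not in $\mathcal S_1\cup\mathcal S_2$. One-sided control is enough. Indeed $|\dv X^h_j|=\dv X^h_j+2(\dv X_j^h)^-$, and $\dv X^h_j\to\dv X_j$ as distributions, so local equi-integrability of the negative parts makes all limit measures absolutely continuous.
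\end{remark}

\subsection{Lower semicontinuity of the norms}
Consider the following property, which passes to subsequences:
\begin{equation}\tag{L$_p$}\label{L}
\Psi(u,\Om)\le\liminf_{h\to\infty}\Psi^h(u_h,\Om)\qquad\text{whenever }u_h\to u\text{ in }L^p(\Om).
\end{equation}

\begin{proposition}\label{dual}
If \eqref{L} holds, then $(X^h)_h\in\mathcal D_p$.
\end{proposition}
\begin{proof}
We may assume $\|\sigma\|_{p'}=1$. For $M\in\mathbf N$ set
\[
\mathcal K_{h,M}=\{\dv_{X^h}\tau:\ \|\tau\|_{p'}\le1,\ \|\dv_{X^h}\tau\|_{p'}\le M\}.
\]
These are non-empty, convex, weakly$^\star$ compact subsets of a ball of $L^{p'}(\Om)$, and the weak$^\star$ topology of that ball is compact and metrizable. By Blaschke's selection theorem, any subsequence has a further one along which, for each $M$, the sets $\mathcal K_{h,M}$ converge in the Hausdorff distance to a convex set $\mathcal K_M$. The sets $\mathcal K_M$ increase, so their union $\mathcal K$ is convex. Weak$^\star$ convergence in $L^{p'}(\Om)$ implies weak convergence in $L^1(\Om)$. It therefore suffices to show that $\dv_X\sigma$ lies in the $L^1$-closure of $\mathcal K$.

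Otherwise there is $u\in L^\infty(\Om)$ with
\[
\alpha:=\sup_{y\in\mathcal K}\int_\Om yu\dd x<\int_\Om u\dv_X\sigma\dd x\le\Psi(u,\Om)^{1/p}.
\]
Define a seminorm on $L^p(\Om)$ by
\[
N_{h,M}(z)=\inf\{\|X^hw\|_p+M\|z-w\|_p:\ w\in W^{1,p}_{X^h}(\Om)\}.
\]
By the Hahn--Banach theorem, there is $y\in L^{p'}(\Om)$ with $\int yu=N_{h,M}(u)$ and $|\int yz|\le N_{h,M}(z)$ for all $z$. Thus $\|y\|_{p'}\le M$ and $|\int y\varphi|\le\|X^h\varphi\|_p$ for $\varphi\in C_c^\infty(\Om)$. A second application of that theorem gives $y\in\mathcal K_{h,M}$. Hence $\limsup_hN_{h,M}(u)\le\alpha$ for every $M$. Letting $M\to\infty$ slowly with $h$, we find $w_h\to u$ in $L^p(\Om)$ with $\limsup_h\|X^hw_h\|_p\le\alpha$. This contradicts \eqref{L}.
\end{proof}

\begin{proposition}\label{divprop}
If $(X^h)_h\in\mathcal S_3$, then \eqref{L} holds for every $1\le p<\infty$. In particular, $\mathcal S_3\subseteq\mathcal D_p$.
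\end{proposition}
\begin{proof}
Let $u_h\to u$ in $L^p(\Om)$. We may assume that $\Psi^h(u_h,\Om)$ has a finite limit, that $u_h\to u$ a.e., and that $|\dv\C^h|\Leb\to\gamma$ locally weakly$^\star$. Note that $|\dv\C|\Leb\le\gamma$. Set $E_h^t=\{u_h>t\}$ and $E^t=\{u>t\}$, so that $\one_{E^t_h}\to\one_{E^t}$ in $L^1(\Om)$ for a.e. $t$. For $A\in\mA$ let $\ell(t,A)=\liminf_h|X^h\one_{E_h^t}|(A)$. Theorem \ref{known}(iii) and Fatou's lemma give
\begin{equation}\label{fatou}
\int_\R\ell(t,A)\dd t\le\liminf_{h\to\infty}|X^hu_h|(A)<\infty .
\end{equation}
Fix $t$ as above with $\ell(t,A)<\infty$. Along a subsequence, $|X^h\one_{E^t_h}|$ converges weakly$^\star$ on $A$ to a measure $\beta$ with $\beta(A)\le\ell(t,A)$. For $\sigma\in C_c^\infty(A;\R^m)$ write
\[
\dv_{X^h}\sigma=\sum_{i,j}c^h_{j,i}\partial_i\sigma_j+\sigma\cdot\dv\C^h.
\]
The first term converges uniformly by \eqref{A}. Therefore
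\[
\Big|\int_{E^t}\dv_X\sigma\dd x\Big|\le\limsup_{h\to\infty}\Big|\int_{E_h^t}\dv_{X^h}\sigma\dd x\Big|+2\int_A|\sigma|\dd\gamma\le\int_A|\sigma|\dd(\beta+2\gamma),
\]
that is, $|X\one_{E^t}|\le\beta+2\gamma$ on $A$. Taking $A=\Om$ shows that $X\one_{E^t}$ is a Radon measure on $\Om$ for a.e. $t$. It is then singular with respect to $\gamma$, and the inequality improves to $|X\one_{E^t}|(A)\le\ell(t,A)$. By \eqref{fatou} and Theorem \ref{known}(iii),
\[
|Xu|(A)\le\liminf_{h\to\infty}|X^hu_h|(A)\qquad\text{for every }A\in\mA .
\]
This proves the claim for $p=1$. If $p>1$, we may also assume that $|X^hu_h|\to b$ weakly in $L^p(\Om)$. Then $|Xu|\le b\Leb$, and $\|Xu\|_p\le\|b\|_p\le\lim_h\|X^hu_h\|_p$.
\end{proof}

The next example shows that concentration on a single perimeter can destroy \eqref{L}.

\begin{example}\label{crack}
Let $\Om=(-1,1)^2$, $X=\partial_1$ and $u=\one_{\{x_1>0\}}$. For $h\ge2$ put $\delta=e^{-h}$, and let $s_h$ be the odd $2$-periodic function with $s_h(y)=\min\{1,y/\delta,(1-y)/\delta\}$ on $[0,1]$. Define
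\[
X^h=\partial_1+b_h\partial_2,\qquad b_h(x)=h^{-1}(1-h|x_1|)^+s_h(h^2x_2).
\]
Then $|b_h|\le1/h$, $\|\partial_1b_h\|_1\le4/h$ and $\|\partial_2b_h\|_1=4$. So \eqref{A} holds and the coefficients are bounded in $W^{1,1}(\Om)$. The measures $|\dv X^h|\mathcal L^2$ converge to $2|Xu|$.

Along an integral curve of $X^h$, the variable $y=h^2x_2$ is constant for $|x_1|\ge1/h$. While crossing the strip $|x_1|<1/h$, it follows the equation $\dot y=s_h(y)$ for one unit of time. Hence a curve entering with $\dist(y,2\mathbf Z)\ge\delta$ leaves with $\dist(y,2\mathbf Z+1)\le\delta$. Let $E_h$ be the union of the curves entering with $\dist(y,2\mathbf Z)<\delta$. It is bounded by finitely many integral curves, so $X^h\one_{E_h}=0$. With $\psi(t)=\min\{1,t^+\}$, set
\[
u_h=\psi(hx_1+2)\one_{E_h}+\psi(hx_1-1)\one_{\Om\setminus E_h}.
\]
Then $u_h\to u$ in $L^p(\Om)$. Moreover, $X^hu_h=h$ on $E_h\cap\{-2<hx_1<-1\}$ and on $\{1<hx_1<2\}\setminus E_h$, and $X^hu_h=0$ elsewhere. Each of these two sets has measure at most $2\delta/h$. Thus
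\[
\Psi^h(u_h,\Om)\le4h^{p-1}e^{-h}\to0,
\]
whereas $\Psi(u,\Om)$ equals $2$ if $p=1$ and $\infty$ if $p>1$. So \eqref{L} fails for every $p$.
\end{example}

\subsection{The largest loss under uniform convergence}
Let $Z=\{x\in\Om:\operatorname{rank}\C(x)<n\}$.

\begin{theorem}\label{worst}
For every $u\in L^p(\Om)$,
\[
\Psi(u,\Om\setminus Z)=\min\Big\{\liminf_{h\to\infty}\Psi^h(u_h,\Om):\ (X^h)_h\text{ satisfies \eqref{A}},\ u_h\to u\text{ in }L^p(\Om)\Big\}.
\]
Hence \eqref{A} implies \eqref{L} for all sequences converging to $X$ if and only if $\Psi(\cdot,\Om)=\Psi(\cdot,\Om\setminus Z)$.
\end{theorem}
\begin{proof}
\textbf{Step 1.} If $A\Subset\Om\setminus Z$, then \eqref{A} gives $|\C\xi|\le K_h|\C^h\xi|$ on $A$ for large $h$, with $K_h\to1$. By Theorem \ref{known}(ii), $\Psi(\cdot,A)\le K_h^p\Psi^h(\cdot,A)$. Lower semicontinuity and inner regularity show that $\Psi(u,\Om\setminus Z)$ is a lower bound.

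\noindent\textbf{Step 2.} Assume that $\Psi(u,\Om\setminus Z)<\infty$, and fix $\delta>0$. The function $s(x)=\min_{|\xi|=1}|\C(x)\xi|$ is Lipschitz and $Z=\{s=0\}$. Set $U=\{x\in\Om:s(x)<\delta\}$. We claim that some $v\in C^\infty(\Om)\cap W^{1,p}_X(\Om)$ satisfies
\[
\|v-u\|_p<\delta,\qquad \int_{\Om\setminus U}|Xv|^p\dd x<\Psi(u,\Om\setminus Z)+\delta .
\]
Let $v_1$ approximate $u$ on $\Om\setminus Z$ as in Theorem \ref{known}(ii), and let $v_2\in C_c^\infty(\Om)$ approximate $u$ in $L^p(\Om)$. With $\psi=\min\{1,(2s/\delta-1)^+\}$, the function $\psi v_1+(1-\psi)v_2\in W^{1,p}_X(\Om)$ satisfies both inequalities. The claim follows from Theorem \ref{known}(i).

\noindent\textbf{Step 3.} By Vitali's covering theorem, there are finitely many disjoint balls $B_k\Subset U$, unit vectors $\nu_k$ with $|\C\nu_k|<\delta$ on $B_k$, and non-negative $\chi_k\in C_c^\infty(B_k)$, such that $S=\bigcup_k\{\chi_k>0\}$ satisfies $\int_{U\setminus S}|Xv|^p\dd x<\delta$. Set
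\[
w=w_N=v+N^{-1}\sum_k\chi_k\sin(N^2\nu_k\cdot x).
\]
On $B_k$, the gradient $Dw$ differs from $N\chi_k\cos(N^2\nu_k\cdot x)\nu_k$ by a term bounded independently of $N$. Therefore $|Dw|\to\infty$ in measure on $S$, and $|\C Dw|\le\delta(R+|Dw|)$ on $\bigcup_kB_k$ for some $R>0$ independent of $N$. Take $\zeta\in C_c^\infty(\bigcup_kB_k)$ with $0\le\zeta\le1$ and $\zeta=1$ on $S$. Let $Y$ be the anisotropy with matrix
\[
\C_N=\C-\zeta\,\frac{(\C Dw)\otimes Dw}{R^2+|Dw|^2}.
\]
Then $|\C_N-\C|\le2\delta$. Outside $S$ we have $Dw=Dv$ and $|Yw|\le|Xv|$. On $S$,
\[
|Yw|=\frac{R^2|\C Dw|}{R^2+|Dw|^2}\le\frac{2\delta R^2}{R+|Dw|},
\]
which is bounded and tends to zero in measure. For large $N$ we get $\|w-u\|_p<\delta$ and $\int_\Om|Yw|^p\dd x<\Psi(u,\Om\setminus Z)+2\delta$. Taking $\delta=1/h$ concludes the proof.
\end{proof}
When $m<n$, as for the Heisenberg fields, $Z=\Om$ and the minimum is zero for every $u$.

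\section{Pointwise representation of anisotropic pairings}\label{S4}
Let $\sigma\in L^{p'}(\Om;\R^m)$ with $\dv_X\sigma\in L^{p'}(\Om)$, and let $u\in L^p(\Om)$. As in \cite{Anz} (see \cite{CM} for stratified groups), the \emph{pairing} $(\sigma,Xu)$ is the distribution
\begin{equation}\label{pairdef}
\langle(\sigma,Xu),\varphi\rangle=-\int_\Om u\varphi\dv_X\sigma\dd x-\int_\Om u\,\sigma\cdot X\varphi\dd x,\qquad\varphi\in C_c^\infty(\Om).
\end{equation}
If $u\in W^{1,p}_X(\Om)$, it equals $\sigma\cdot Xu$ by Theorem \ref{known}(i). We show that one Borel representative of $\sigma$ makes this true for all $u\in BV_X(\Om)$ at once.

\begin{theorem}\label{pairing}
Let $\sigma\in L^\infty(\Om;\R^m)$ with $\dv_X\sigma\in L^\infty(\Om)$. There is a Borel map $\bar\sigma:\Om\to\R^m$ such that $\bar\sigma=\sigma$ a.e., $|\bar\sigma|\le\|\sigma\|_\infty$ everywhere, and
\[
(\sigma,Xu)=\bar\sigma\cdot Xu\qquad\text{for every }u\in BV_X(\Om).
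\]
\end{theorem}
\begin{proof}
\textbf{Step 1.} Let $\Om_k=\{x\in\Om:\dist(x,\partial\Om)>1/k\}$ and $\ell_1=1$. Given $\ell_k$, use Theorem \ref{known}(iv) to choose $\eps_k<1/k$ such that $\sigma_k=\sigma*J_{\eps_k}$ satisfies
\begin{equation}\label{rate}
\|\sigma_k-\sigma\|_{L^1(\Om_k)}+\|\dv_X(\sigma_k-\sigma)\|_{L^1(\Om_k)}\le4^{-k}\ell_k .
\end{equation}
Then choose $\ell_{k+1}<\ell_k$, a negative power of $2$, so that $\sigma_k$ oscillates by at most $2^{-k}$ on cubes of side $\ell_{k+1}$. Set $\tau_N=N^{-1}\sum_{k\le N}\sigma_k$, and let $\bar\sigma(x)$ be the lexicographically smallest cluster point of $(\tau_N(x))_N$. This map is Borel, because its components are given recursively by
\[
\bar\sigma^j=\lim_{M\to\infty}\liminf_{N\to\infty}\Big(\tau_N^j+M\sum_{i<j}|\tau_N^i-\bar\sigma^i|\Big).
\]
Clearly $|\bar\sigma|\le\|\sigma\|_\infty$, and $\bar\sigma=\sigma$ at Lebesgue points. The construction does not involve $u$.

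\noindent\textbf{Step 2.} By Lemma \ref{basic}(ii) we may assume that $u$ is bounded. Both sides of the identity are local, so we may also assume that $u$ has compact support in $\Om$. Write $Xu=\nu\rho$ with $\rho=|Xu|$. For every Lipschitz $\varphi$,
\[
\int\varphi\,\sigma_k\cdot\nu\dd\rho=-\int_\Om u\varphi\dv_X\sigma_k\dd x-\int_\Om u\,\sigma_k\cdot X\varphi\dd x .
\]
Letting $k\to\infty$ shows that $(\sigma,Xu)=\vartheta\rho$ with $|\vartheta|\le\|\sigma\|_\infty$, and that \eqref{pairdef} holds for Lipschitz $\varphi$. Set $e_k=\sigma_k\cdot\nu-\vartheta$. By \eqref{rate}, for large $k$,
\begin{equation}\label{weak}
\Big|\int\varphi e_k\dd\rho\Big|\le C\big(\|\varphi\|_\infty+\operatorname{Lip}\varphi\big)4^{-k}\ell_k,
\end{equation}
with $C$ independent of $k$ and $\varphi$. It suffices to prove that
\begin{equation}\label{cesaro}
\frac1N\sum_{k\le N}e_k\to0\qquad\rho\text{-a.e.}
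\end{equation}
Indeed, for $\rho$-a.e. $x$, every cluster point $\tau$ of $(\tau_N(x))_N$ then satisfies $\tau\cdot\nu(x)=\vartheta(x)$.

\noindent\textbf{Step 3.} For $z\in[0,1)^n$, consider the nested partitions into half-open cubes with vertices in $z+\ell_k\mathbf Z^n$. Let $r_k$ be the distance from the faces of the $k$-th partition, and $N_k=\{r_k<2^{-k}\ell_k\}$. By Fubini's theorem, the average of $\rho(N_k)$ over $z$ is at most $2n2^{-k}\rho(\Om)$. Fix $z$ such that $\sum_k\rho(N_k)<\infty$. Let $\E_k$ be the conditional expectation, with respect to $\rho$, on the $k$-th partition.

The function $\varphi=\operatorname{sign}(\E_ke_k)\min\{1,2^kr_k/\ell_k\}$ has Lipschitz constant at most $2^k/\ell_k$. Hence \eqref{weak} gives, for large $k$,
\[
\|\E_ke_k\|_{L^1(\rho)}=\int\operatorname{sign}(\E_ke_k)\,e_k\dd\rho\le2C\,2^{-k}+2\|\sigma\|_\infty\,\rho(N_k).
\]
The right-hand side is summable, so $\E_ke_k\to0$ $\rho$-a.e. By the choice of $\ell_{k+1}$ and the martingale convergence theorem,
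\[
|e_k-\E_{k+1}e_k|\le\|\sigma\|_\infty|\nu-\E_{k+1}\nu|+|\vartheta-\E_{k+1}\vartheta|+2^{-k}\to0\qquad\rho\text{-a.e.}
\]
Finally, the functions $\E_{k+1}e_k-\E_ke_k$ are uniformly bounded and pairwise orthogonal in $L^2(\rho)$. Their first $j^2$ terms have an average with squared norm $O(j^{-2})$. So their averages tend to zero $\rho$-a.e. along $N=j^2$, and then along all $N$ by boundedness. These three facts give \eqref{cesaro}.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence under moving anisotropies}\label{S5}
Fix $0<d_1\le d_2$ and a non-negative, finite Borel function $a\in L^1(\Om)$.
\begin{definition}
The class $\mathcal J^h_p(a,d_1,d_2)$ consists of the functions $f_h:\Om\times\R^m\to\R$, measurable for the product of the Lebesgue and Borel $\sigma$-algebras, such that
\[
d_1|\eta|^p\le f_h(x,\eta)\le a(x)+d_2|\eta|^p\qquad\text{for a.e. }x\text{ and every }\eta\in\im\C^h(x).
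\]
\end{definition}
For $u\in L^p(\Om)$ and $A\in\mA$, set $F_h(u,A)=\int_Af_h(x,X^hu)\dd x$ if $u\in W^{1,p}_{X^h}(A)$, and $F_h(u,A)=\infty$ otherwise. The $\Gamma$-lower and $\Gamma$-upper limits are
\[
F'(u,A)=\inf\liminf_{h\to\infty}F_h(u_h,A),\qquad F''(u,A)=\inf\limsup_{h\to\infty}F_h(u_h,A),
\]
where the infima run over the sequences $u_h\to u$ in $L^p(\Om)$. Both infima are attained, and both functionals are lower semicontinuous in $u$. Their common value, when they agree, is the $\Gamma$-limit. One says that $(F_h)_h$ \emph{$\bar\Gamma$-converges} to $F$ if
\[
F(u,A)=\sup_{A'\Subset A}F'(u,A')=\sup_{A'\Subset A}F''(u,A')\qquad\text{for all }u,A .
\]
We write $G_h,G',G'',G$ for the corresponding objects when $f_h=|\eta|^p$. By Theorem \ref{known}(ii), replacing $G_h$ by $\Psi^h$ does not change $G'$ and $G''$.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-compactness under uniform convergence alone}
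\begin{theorem}\label{main1}
Let $\Om$ be bounded and open, let $1\le p<\infty$, and assume \eqref{A}. Let $f_h\in\mathcal J^h_p(a,d_1,d_2)$. Then a subsequence of $(F_h)_h$ $\bar\Gamma$-converges to a functional $F$ with the following properties.
\begin{enumerate}
\item[(i)] There are fields $\sigma_i\in L^{p'}(\Om;\R^m)$ with $\dv_X\sigma_i\in L^{p'}(\Om)$, and finite signed measures $\lambda_i$, $i\in\mathbf N$, such that for all $u\in L^p(\Om)$ and $A\in\mA$
\begin{equation}\label{general}
F(u,A)=\sup\sum_{i=1}^N\Big(\langle(\sigma_i,Xu),\varphi_i\rangle-\int_A\varphi_i\dd\lambda_i\Big).
\end{equation}
The supremum runs over $N\in\mathbf N$ and non-negative $\varphi_i\in C_c^\infty(A)$ with $\sum_i\varphi_i\le1$.
\item[(ii)] If $p>1$, there is a Carath\'eodory function $f$, convex in $\eta$, with $0\le f(x,\eta)=f(x,P(x)\eta)\le a(x)+d_2|P(x)\eta|^p$, such that
\[
F(u,A)=\int_Af(x,Xu)\dd x\qquad\text{for all }A\in\mA,\ u\in V_X(A).
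\]
\item[(iii)] If $p=1$, there are a finite measure $\mu\ge\Leb$ on $\Om$ and Borel functions $f,g$, convex in $\eta$, with $g$ positively $1$-homogeneous in $\eta$, $0\le f\le a+d_2|\eta|$ and $0\le g\le d_2|\eta|$, such that
\[
F(u,A)=\int_Af\Big(x,\frac{{\rm d}Xu}{{\rm d}\mu}\Big)\dd\mu+\int_Ag\Big(x,\frac{{\rm d}X^su}{{\rm d}|X^su|}\Big)\dd|X^su|\qquad\text{for all }A\in\mA,\ u\in V_X(A).
\]
Here $X^su$ is the singular part of $Xu$ with respect to $\mu$.
\item[(iv)] If $A\in\mA$ has Lipschitz boundary and $u\in V_X(A)$, then $F(u,A)=\Gamma\text{-}\lim_hF_h(u,A)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The measure $\mu$ is needed already in the Euclidean case \cite{BDM}. On $(-1,1)$ with $X^h=X=\partial_1$, take $f_h=\max\{|\eta|,2|\eta|-h\}$ on $(0,1/h)$ and $f_h=2|\eta|$ elsewhere. In the limit, a jump of size $t$ at the origin costs $\max\{|t|,2|t|-1\}$, which is not homogeneous in $t$. Also, the boundary regularity in (iv) cannot simply be dropped, by \cite[Example 4.3]{MPV}.
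\end{remark}

We first collect the structural properties of the limit. We use two general results of \cite{DM}. First, a sequence of functionals on $L^p(\Om)\times\mA$ that are increasing in $A$ has a $\bar\Gamma$-convergent subsequence; the limit is inner regular and lower semicontinuous, and it is local if the functionals are (Theorem 16.9 and Proposition 16.15 there). Second, an increasing, inner regular, subadditive and superadditive set function on $\mA$, vanishing on $\emptyset$, extends by outer regularity to a Borel measure (Theorem 14.23 there).

\begin{lemma}\label{structure}
Assume that $(F_h)_h$ and $(G_h)_h$ $\bar\Gamma$-converge to $F$ and $G$. Then:
\begin{enumerate}
\item[(a)] $F(u,\cdot)$ and $G(u,\cdot)$ extend to Borel measures, and $F(\cdot,A)$ is convex;
\item[(b)] $d_1G\le F\le a\Leb+d_2G$ and $G\le\Psi$;
\item[(c)] $G(\cdot,A)^{1/p}$ is a $[0,\infty]$-valued seminorm vanishing on constants, and for $\varphi\in C^\infty(\R^n)$
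\[
G(\varphi u,A)^{1/p}\le\sup_A|\varphi|\;G(u,A)^{1/p}+\|uX\varphi\|_{L^p(A)};
\]
\item[(d)] statement (iv) of Theorem \ref{main1} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1.} We use De Giorgi's slicing to show that, if $A',A'',B\in\mA$ and $A'\Subset A''$, then
\begin{equation}\label{glue}
F''(u,A'\cup B)\le F''(u,A'')+F''(u,B).
\end{equation}
Assume that the right-hand side is finite, and let $(u_h)_h$ and $(v_h)_h$ attain its two terms. Take $\varphi_1,\dots,\varphi_N\in C_c^\infty(A'';[0,1])$, equal to $1$ on $A'$, with the sets $S_i=\{0<\varphi_i<1\}$ pairwise disjoint. Put $w^i_h=\varphi_iu_h+(1-\varphi_i)v_h$. Then $F_h(w_h^i,A'\cup B)$ is at most
\[
F_h(u_h,A'')+F_h(v_h,B)+\int_{S_i\cap B}\Big(a+3^{p-1}d_2\big(|X^hu_h|^p+|X^hv_h|^p+|u_h-v_h|^p|X^h\varphi_i|^p\big)\Big)\dd x .
\]
By coercivity and \eqref{A}, the sum over $i$ of these integrals has upper limit at most $C$, with $C$ independent of $N$. Choosing the best $i$ for each $h$ gives \eqref{glue} up to an error $C/N$, and $N$ is arbitrary.

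Any $U\Subset A\cup B$ lies in some $A'\cup B'$ with $A'\Subset A$ and $B'\Subset B$. So \eqref{glue} makes $F(u,\cdot)$ subadditive. It is superadditive because $F'(u,\cdot)$ is. Hence it extends to a measure, and so does $G(u,\cdot)$.

\noindent\textbf{Step 2.} Convexity follows from a variant of the zig-zag argument. Fix $0<t<1$, and let $\chi=\one_{\mathbf Z+[0,t)}$ and $S(r)=\int_0^r\chi$. For $u,v\in L^p(\Om)\cap W^{1,p}_{X^h}(A)$ and $s\in[0,1]$, set
\[
w_s=v+h^{-1}S\big(h(u-v)+s\big).
\]
Then $|w_s-tu-(1-t)v|\le2/h$. By the chain rule, $X^hw_s$ equals $X^hu$ where $\chi(h(u-v)+s)=1$, and $X^hv$ elsewhere. Fubini's theorem gives
\[
\int_0^1F_h(w_s,A)\dd s=tF_h(u,A)+(1-t)F_h(v,A).
\]
Thus for some $s$ the value $F_h(w_s,A)$ does not exceed the right-hand side. Applying this to optimal sequences shows that $F''(\cdot,A)$ is convex. Hence so is $F(\cdot,A)$.

\noindent\textbf{Step 3.} The bounds on $F$ in (b) and the statements in (c) hold at each level $h$, with $X^h$ in place of $X$, and they pass to the limit by \eqref{A}. If $A'\Subset A$ and $v$ is smooth in $A$, the constant sequence gives $G''(v,A')\le\Psi(v,A)$. Theorem \ref{known}(ii) and lower semicontinuity then give $G\le\Psi$.

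\noindent\textbf{Step 4.} Let $A$ be Lipschitz and $u\in V_X(A)$, and take $v_k\in C^\infty(\R^n)$ as in Lemma \ref{basic}(i). Let $A_0\Subset A$ be open and $B=A\setminus\overline{A_0}$. Using constant sequences, and the lower semicontinuity of $F''$ and $\Psi$,
\[
F''(u,B)\le\liminf_{k\to\infty}\int_B\big(a+d_2|Xv_k|^p\big)\dd x\le\int_Ba\dd x+d_2\big(\Psi(u,A)-\Psi(u,A_0)\big).
\]
The right-hand side tends to zero as $A_0$ exhausts $A$. With $A_0\Subset A'\Subset A''\Subset A$, inequality \eqref{glue} gives $F''(u,A)\le F(u,A)+F''(u,B)$. Therefore $F''(u,A)\le F(u,A)\le F'(u,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Pass to a subsequence as in Lemma \ref{structure}, so that (iv) holds. Let
\[
\mathcal W=\{u\in L^p(\Om):G(u,\Om)<\infty\}=\{u\in L^p(\Om):F(u,\Om)<\infty\}.
\]
This is a vector space. It contains $V_X(\Om)$ and is stable under multiplication by $C^\infty(\R^n)$. On $\mathcal W$, properties (a)--(c) of the lemma extend to Borel sets by outer regularity.

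The functional $F(\cdot,\Om)$ is proper, convex and lower semicontinuous on a separable Banach space. Hence there are $y_i\in L^{p'}(\Om)$ and $c_i\in\R$, $i\in\mathbf N$, such that
\begin{equation}\label{affine}
F(u,\Om)=\sup_i\Big(\int_\Om y_iu\dd x-c_i\Big)\qquad\text{for all }u\in L^p(\Om).
\end{equation}
In Steps 1--3 we fix $i$ and omit it.

\noindent\textbf{Step 1.} We localize the affine minorant. Let $\mathcal E$ be the vector space of simple maps $\theta:\Om\to\mathcal W$. We write $\theta=\sum_k\one_{B_k}\otimes u_k$, where $(B_k)_k$ is a finite Borel partition of $\Om$ and $\theta$ takes the value $u_k\in\mathcal W$ on $B_k$. Set
\[
\Phi(\theta)=\sum_kF(u_k,B_k),\qquad\|\theta\|=\Big(\sum_kG(u_k,B_k)\Big)^{1/p}.
\]
Passing to common refinements shows that $\Phi$ is finite and convex, and that $\|\cdot\|$ is a seminorm. On constant maps, the linear functional $\one_\Om\otimes u\mapsto\int yu$ is bounded above by $\Phi+c$. By the Hahn--Banach theorem it extends to a linear functional $\Lambda$ on $\mathcal E$ with
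\begin{equation}\label{HB}
\Lambda\le\Phi+c\le c+\|a\|_1+d_2\|\cdot\|^p .
\end{equation}
By scaling, $|\Lambda\theta|\le K\|\theta\|$ for some $K$, and $K=d_2$ works when $p=1$.

For $u\in\mathcal W$ put $\omega_u(B)=\Lambda(\one_B\otimes u)$. This set function is finitely additive and $|\omega_u(B)|\le KG(u,B)^{1/p}$. So it is a finite signed measure. It depends linearly on $u$, vanishes when $u$ is constant, and has total mass $\int yu$.

If all the $u_k$ belong to $C^\infty(\R^n)$, then $G\le\Psi$ gives $|\Lambda\theta|\le K\|\sum_k\one_{B_k}Xu_k\|_p$. Hence there is $\sigma\in L^{p'}(\Om;\R^m)$ with $\|\sigma\|_{p'}\le K$ and
\[
\omega_\varphi=(\sigma\cdot X\varphi)\Leb\qquad\text{for all }\varphi\in C^\infty(\R^n).
\]
Taking total masses, we find $\dv_X\sigma=-y$.

\noindent\textbf{Step 2.} We claim that $\omega_u=(\sigma,Xu)$ for every $u\in\mathcal W$. Fix $\varphi\in C_c^\infty(\Om)$ and $\eps>0$. Choose a finite Borel partition $(B_k)_k$ and numbers $s_k,t_k$ such that $|\varphi-s_k|\le\eps$ on $B_k$ and $\|u-\sum_kt_k\one_{B_k}\|_p\le\eps$. By Lemma \ref{structure}(c), the map $\theta=\sum_k\one_{B_k}\otimes(\varphi-s_k)(u-t_k)$ satisfies
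\[
\|\theta\|\le\eps\,G(u,\Om)^{1/p}+\eps\|X\varphi\|_\infty .
\]
On the other hand,
\[
\Lambda\theta=\int_\Om y\varphi u\dd x-\sum_ks_k\omega_u(B_k)-\sum_kt_k\int_{B_k}\sigma\cdot X\varphi\dd x .
\]
Letting $\eps\to0$ gives $\int\varphi\dd\omega_u=\int y\varphi u\dd x-\int u\,\sigma\cdot X\varphi\dd x$. This is the claim, by \eqref{pairdef}.

\noindent\textbf{Step 3.} Let $\lambda$ be the least upper bound of the measures $\omega_u-F(u,\cdot)$, $u\in\mathcal W$. That is,
\[
\lambda(B)=\sup\sum_k\big(\omega_{u_k}(B_k)-F(u_k,B_k)\big),
\]
over finite Borel partitions of $B$ and $u_k\in\mathcal W$. Taking $u=0$ gives $\lambda\ge-a\Leb$, and \eqref{HB} gives $\lambda(\Om)\le c$. So $\lambda$ is a finite signed measure. Its Lebesgue decomposition $\lambda=l\Leb+\lambda^s$ has $\lambda^s\ge0$. Testing with $u(x)=\xi\cdot x$ for $\xi\in\mathbf Q^n$, we obtain
\begin{equation}\label{young}
\sigma(x)\cdot\eta-l(x)\le a(x)+d_2|\eta|^p\qquad\text{for a.e. }x\text{ and all }\eta\in\im\C(x).
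\end{equation}

\noindent\textbf{Step 4.} Let $u\in\mathcal W$. By Steps 2 and 3, the measure $F(u,\cdot)$ dominates each $(\sigma_i,Xu)-\lambda_i$. By \eqref{affine} and $\lambda_i(\Om)\le c_i$, its total mass is at most the supremum of their total masses. Since it is also non-negative,
\begin{equation}\label{lub}
F(u,\cdot)=\bigvee_i\big((\sigma_i,Xu)-\lambda_i\big)^+ .
\end{equation}
Here $\bigvee$ is the least upper bound, computed by taking the pointwise supremum of the densities with respect to a common dominating measure. Denote by $H(u,A)$ the right-hand side of \eqref{general}. Approximating the indicators of disjoint Borel sets by smooth functions with disjoint supports, \eqref{lub} gives $F(u,A)=H(u,A)$ for $u\in\mathcal W$.

Now let $u\in L^p(\Om)$. Both $F$ and $H$ are local and inner regular. To prove (i), it is therefore enough to show that $\chi u\in\mathcal W$ for every $\chi\in C_c^\infty(A;[0,1])$, whenever $F(u,A)$ or $H(u,A)$ is finite. If $F(u,A)<\infty$, this follows from Lemma \ref{structure}(a)--(c). Assume that $H(u,A)<\infty$. By \eqref{pairdef},
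\[
\int_\Om y_i\frac{\chi u}2\dd x\le H(u,A)+\int_\Om\frac\chi2\dd\lambda_i+\int_\Om\sigma_i\cdot\frac{uX\chi}2\dd x .
\]
Apply \eqref{young} with $\eta=uX\chi/(2-\chi)$, multiply by $1-\chi/2$, and recall that $\lambda_i^s\ge0$. This gives
\[
\int_\Om\sigma_i\cdot\frac{uX\chi}2\dd x\le\int_\Om\Big(1-\frac\chi2\Big)\dd\lambda_i+\|a\|_1+d_2\|uX\chi\|_p^p .
\]
Since $\lambda_i(\Om)\le c_i$, formula \eqref{affine} yields $F(\chi u/2,\Om)\le H(u,A)+\|a\|_1+d_2\|uX\chi\|_p^p<\infty$. This proves (i).

\noindent\textbf{Step 5.} By locality and inner regularity, it suffices to prove (ii) and (iii) for $u\in V_X(\Om)$. If $p>1$, then $(\sigma_i,Xu)=(\sigma_i\cdot Xu)\Leb$. Set
\[
f(x,\eta)=\sup_i\big(\sigma_i(x)\cdot P(x)\eta-l_i(x)\big)^+,
\]
and $f=0$ on the null set where \eqref{young} fails for some $i$. Then (ii) follows from \eqref{young}, \eqref{lub} and $\lambda_i^s\ge0$.

If $p=1$, Theorem \ref{pairing} gives Borel maps $\bar\sigma_i$ with $|\bar\sigma_i|\le d_2$ and $(\sigma_i,Xu)=\bar\sigma_i\cdot Xu$. Set $\mu=\Leb+\sum_i2^{-i}\lambda_i^s/(1+\lambda_i^s(\Om))$. Write $\lambda_i=k_i\mu$ with $k_i$ Borel and $k_i\ge-a$ everywhere. Then (iii) follows from \eqref{lub} with
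\[
f(x,\eta)=\sup_i\big(\bar\sigma_i(x)\cdot\eta-k_i(x)\big)^+,\qquad g(x,\eta)=\sup_i\big(\bar\sigma_i(x)\cdot\eta\big)^+.\qedhere
\]
\end{proof}

\subsection{The optimal class of moving anisotropies}
\begin{theorem}\label{main2}
Let $\Om$ be bounded and open, let $1\le p<\infty$, and assume \eqref{A}. The following are equivalent.
\begin{enumerate}
\item[(a)] $(X^h)_h\in\mathcal D_p$.
\item[(b)] Property \eqref{L} holds.
\item[(c)] For all $a,d_1,d_2$ and all $f_h\in\mathcal J^h_p(a,d_1,d_2)$, every subsequence has a further subsequence for which Theorem \ref{main1} holds with the following additions:
\begin{itemize}
\item $f(x,\eta)\ge d_1|\eta|^p$ for $\eta\in\im\C(x)$, and likewise for $g$ if $p=1$;
\item $F\ge d_1\Psi$, so that $F(u,A)=\infty$ for $u\notin V_X(A)$;
\item $F(\cdot,A)=\Gamma\text{-}\lim_hF_h(\cdot,A)$ on all of $L^p(\Om)$, for every $A\in\mA$ with Lipschitz boundary.
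\end{itemize}
\end{enumerate}
These conditions hold for every $1\le p<\infty$ if $(X^h)_h\in\mathcal S_1\cup\mathcal S_3$.
\end{theorem}
\begin{proof}
Proposition \ref{dual} shows that (b) implies (a). The last assertion follows from Remark \ref{classes} and Proposition \ref{divprop}. To deduce (b) from (c), take $f_h=|\eta|^p$ and $d_1=1$, and start from a subsequence realizing the lower limit in \eqref{L}. Along a further subsequence, $\Psi(u,\Om)\le G(u,\Om)\le G'(u,\Om)\le\lim_h\Psi^h(u_h,\Om)$.

It remains to show that (a) implies (c). Take a subsequence as in the proof of Theorem \ref{main1}.

\noindent\textbf{Step 1.} We show that $\Psi(w,\Om)\le G(w,\Om)$ if $w\in\mathcal W$ is bounded and has compact support in $\Om$. Choose $A\Subset\Om$ and $\chi\in C_c^\infty(A;[0,1])$ with $\chi=1$ near $\supp w$. Let $(w_h)_h$ attain $G''(w,A)\le G(w,\Om)$. Truncating, we may assume that $|w_h|\le\|w\|_\infty$. Set $z_h=\chi w_h$. Since $w_hX^h\chi\to0$ in $L^p$, we have
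\[
z_h\to w\text{ in }L^p(\Om),\qquad\limsup_{h\to\infty}\|X^hz_h\|_p^p\le G(w,\Om).
\]
Fix $\sigma\in C_c^\infty(\Om;\R^m)$ with $\|\sigma\|_{p'}\le1$, and $\eps>0$. Take $\sigma_h$ and $y$ as in Definition \ref{Dp}. Mollifying $z_h$ and using Theorem \ref{known}(iv),
\[
\int_\Om z_h\dv_{X^h}\sigma_h\dd x=-\int_\Om\sigma_h\cdot X^hz_h\dd x\le\|X^hz_h\|_p .
\]
The functions $z_h$ are uniformly bounded and converge in measure. The divergences converge weakly in $L^1$, so they are equi-integrable. Hence the left-hand side tends to $\int wy$, and
\[
\int_\Om w\dv_X\sigma\dd x\le G(w,\Om)^{1/p}+\eps\|w\|_\infty .
\]
Since $\eps$ and $\sigma$ are arbitrary, the claim follows.

\noindent\textbf{Step 2.} We show that $G=\Psi$. Let $G(u,A)<\infty$. Truncation does not increase $G$, and $\Psi$ is lower semicontinuous, so to prove $\Psi(u,A)\le G(u,A)$ we may assume that $u$ is bounded. Given an open set $A_0\Subset A$, take $\varphi\in C_c^\infty(A;[0,1])$ equal to $1$ on $A_0$, and set $w=\varphi u\in\mathcal W$. By Step 1 and Lemma \ref{structure}(b), the finite measures $G(w,\cdot)\le\Psi(w,\cdot)$ have the same total mass. So they coincide, and $\Psi(u,A_0)=G(u,A_0)\le G(u,A)$. Inner regularity gives $\Psi\le G$, and hence $G=\Psi$.

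\noindent\textbf{Step 3.} We now have $F\ge d_1\Psi$. If $u\notin V_X(A)$, then $F'(u,A)\ge F(u,A)=\infty$. Together with Theorem \ref{main1}(iv), this gives $\Gamma$-convergence on all of $L^p(\Om)$ for Lipschitz $A$. Finally, $F(u,\cdot)\ge d_1\Psi(u,\cdot)$ as measures. So the representation formulas are unchanged if we replace $f$ by $\max\{f,d_1|P\eta|^p\}$ when $p>1$, and $f,g$ by $\max\{f,d_1|\eta|\}$, $\max\{g,d_1|\eta|\}$ when $p=1$.
\end{proof}

\begin{remark}
For $p>1$, convex integrands, Lipschitz $\Om$ and $(X^h)_h\in\mathcal S_1\cup\mathcal S_2$, statement (c) gives \cite[Theorem 6.6]{MPV}; the uniqueness of $f$ follows by testing with linear functions. Conversely, suppose that the conclusion of that theorem holds for $f_h=|\eta|^p$ along every subsequence. Exhausting $\Om$ by smooth open sets gives \eqref{L}. Thus $\mathcal D_p$ is the largest class of sequences satisfying \eqref{A} for which that conclusion is valid. Example \ref{crack} and Theorem \ref{worst} show that it does not contain all of them.
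\end{remark}

\begin{thebibliography}{99}
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, Weak and strong convergence of derivations and stability of flows with respect to MGH convergence, \emph{J. Funct. Anal.} 272 (2017), 1182--1229.
\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.
\bibitem{Att} H. Attouch, \emph{Variational convergence for functions and operators}, Pitman, 1984.
\bibitem{BDM} G. Bouchitt\'e, G. Dal Maso, Integral representation and relaxation of convex local functionals on $BV(\Omega)$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 20 (1993), 483--533.
\bibitem{BuDM} G. Buttazzo, G. Dal Maso, Integral representation and relaxation of local functionals, \emph{Nonlinear Anal.} 9 (1985), 515--532.
\bibitem{CCDM} G. E. Comi, G. Crasta, V. De Cicco, A. Malusa, Representation formulas for pairings between divergence-measure fields and $BV$ functions, arXiv:2208.10812.
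\bibitem{CM} G. E. Comi, V. Magnani, The Gauss--Green theorem in stratified groups, \emph{Adv. Math.} 360 (2020), 106916.
\bibitem{DM} G. Dal Maso, \emph{An introduction to $\Gamma$-convergence}, Birkh\"auser, 1993.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{EV} F. Essebei, S. Verzellesi, $\Gamma$-compactness of some classes of integral functionals depending on vector fields, arXiv:2112.05491.
\bibitem{FSSC} B. Franchi, R. Serapioni, F. Serra Cassano, Meyers--Serrin type theorems and relaxation of variational integrals depending on vector fields, \emph{Houston J. Math.} 22 (1996), 859--890.
\bibitem{Fri} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.
\bibitem{GN} N. Garofalo, D.-M. Nhieu, Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces, \emph{Comm. Pure Appl. Math.} 49 (1996), 1081--1144.
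\bibitem{MPV} A. Maione, F. Paronetto, S. Verzellesi, Variational convergences under moving anisotropies, arXiv:2504.02552.
\bibitem{MPSC1} A. Maione, A. Pinamonti, F. Serra Cassano, $\Gamma$-convergence for functionals depending on vector fields. I. Integral representation and compactness, \emph{J. Math. Pures Appl.} 139 (2020), 109--142.
\bibitem{MPSC2} A. Maione, A. Pinamonti, F. Serra Cassano, $\Gamma$-convergence for functionals depending on vector fields. II. Convergence of minimizers, \emph{SIAM J. Math. Anal.} 54 (2022), 5761--5791.
\bibitem{Ver} S. Verzellesi, Variational properties of local functionals driven by arbitrary anisotropies, arXiv:2402.12227.
\bibitem{Ver2} S. Verzellesi, A survey on anisotropic integral representation results, arXiv:2509.11760.
\end{thebibliography}
\end{document}
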